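\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\newcommand{\q}[1]{\langle #1\rangle}
\newcommand{\I}[1]{\mathbf 1_{(#1)}}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\real}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The perturbed Tanaka equation]{When is the solution of the perturbed Tanaka equation pathwise unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokaj proved that Tanaka's equation becomes pathwise unique when a dominating orthogonal martingale is added to it. We determine how much perturbation is needed. For a deterministic Borel function $w$, the solution of $dX_t=\sgn(X_t+w_t)\,dB_t$ is pathwise unique if and only if an explicit Dini-type integral of $w$ diverges at almost every time. For semimartingale perturbations we replace domination by a logarithmic integral condition, and we show that this condition is optimal.
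\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,(\F_t)_{t\ge0},\P)$ be a filtered probability space satisfying the usual conditions, and put $\sgn(x)=\I{x>0}-\I{x\le0}$. Our subject is the perturbed Tanaka equation
\begin{equation}\label{eqMN}
dX_t=\sgn(X_t)\,dM_t+dN_t .
\end{equation}
If $M$ is a Brownian motion and $N=0$, pathwise uniqueness fails. Prokaj \cite{P} proved that it holds if $M,N$ are continuous local martingales, $\q{M,N}=0$, and $N$ \emph{locally dominates} $M$, meaning that $d\q M=Q\,d\q N$ with $Q$ locally bounded. He also showed that boundedness of $Q$ cannot simply be omitted.

When $M=B$ is a Brownian motion and the perturbation is a fixed function $w$, subtracting $w$ from the solution gives
\begin{equation}\label{eqw}
dX_t=\sgn(X_t+w_t)\,dB_t,\qquad X_0=0 .
\end{equation}
This equation has a weak solution for every Borel function $w\colon[0,\infty)\to\real$: let $X$ be a Brownian motion and $B=\int\sgn(X+w)\,dX$. Let $H$ be the set of continuous $w$ for which the solution is pathwise unique. By Prokaj's theorem, $H$ has full Wiener measure. Our first result describes $H$ completely, and does not need continuity.

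Fix $K\ge1$ and put
\begin{align}
\mu_t(h)&=\Leb\{u\in(0,h):|w_{t+u}-w_t|>K\sqrt u\,\},\notag\\
I_w(t)&=\int_0^1\Bigl(|w_{t+h}-w_t|\wedge\sqrt h+\sqrt{\mu_t(h)}\Bigr)\frac{dh}{h^{3/2}} .\label{eqI}
\end{align}

\begin{theorem}\label{thm1}
Let $w$ be a Borel function. The solution of \eqref{eqw} is pathwise unique if and only if $I_w(t)=\infty$ for Lebesgue almost every $t\ge0$.
\end{theorem}

In particular, the condition does not depend on $K$. The second term in \eqref{eqI} accounts for short, tall spikes of $w$. It is needed in general, see Remark \ref{remspike}, but it disappears for H\"older paths. This leads to explicit nonrandom elements of $H$, which were sought in \cite{P}.

\begin{corollary}\label{cor2}
If $w$ is locally H\"older continuous of order $1/2$, then $w\in H$ if and only if
\begin{equation}\label{eqDini}
\int_0^1\frac{|w_{t+h}-w_t|}{h^{3/2}}\,dh=\infty\qquad\text{for almost every }t .
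\end{equation}
For a bounded sequence $(a_k)$, the function $w_t=\sum_{k\ge0}a_k2^{-k/2}\dist(2^kt,\mathbb Z)$ belongs to $H$ if and only if $\sum_k|a_k|=\infty$.
\end{corollary}

\begin{corollary}\label{cor3}
Let $w$ be a nonzero multiple of a fractional Brownian motion with Hurst index $\gamma\in(0,1)$. Almost surely, $w\in H$ if $\gamma\le1/2$, and $w\notin H$ if $\gamma>1/2$.
\end{corollary}

Theorem \ref{thm1} does not cover perturbations that react to the past of the solution. For these we find the sharp substitute for domination.

\begin{theorem}\label{thm4}
Let $M$ be a continuous local martingale and $N$ a continuous semimartingale. Assume that $\q{M,N}=0$ and $d\q M=Q\,d\q N$ with a finite predictable process $Q\ge0$. Put
\[
\Lambda_t(x)=\int_0^t\I{Q_s>x^2}\,d\q M_s .
\]
If for every $t$, with the convention $\log0=-\infty$,
\begin{equation}\label{eqlog}
\int_1^\infty\frac{\log\Lambda_t(x)}{x^2}\,dx=-\infty\qquad\text{almost surely,}
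\end{equation}
then the solution of \eqref{eqMN} is pathwise unique.
\end{theorem}

Local domination is the case when $\Lambda_t(x)=0$ for large $x$. Exponential decay of $\Lambda_t$ already gives \eqref{eqlog}, so Markov's inequality yields the following.

\begin{corollary}\label{cor5}
In Theorem \ref{thm4}, condition \eqref{eqlog} holds if almost surely for each $t$ there is an $\eps>0$ such that $\int_0^t\exp(\eps\sqrt{Q_s})\,d\q N_s<\infty$.
\end{corollary}

No weaker condition on the size of $\Lambda$ suffices. For every nonincreasing $\psi\colon[1,\infty)\to(0,1]$ with $\int_1^\infty x^{-2}\log\psi(x)\,dx>-\infty$, we construct martingales $M,N$ with $\Lambda_t=O(\psi)$ for which pathwise uniqueness fails. This is Theorem \ref{thmex} in Section \ref{secex}. It shows, for instance, that $\sqrt Q$ in Corollary \ref{cor5} cannot be replaced by any smaller power of $Q$.

Prokaj's theorem has been extended before, in other directions. Fernholz, Ichiba, Karatzas and Prokaj \cite{FIKP} replaced $\sgn$ by a function of finite variation and allowed semimartingales, using the local time method of Perkins and Le Gall \cite{LG}; see also Benabdallah, Bouhadou and Ouknine \cite{BBO}. Ichiba and Karatzas \cite{IK} treated a skew version. These results retain the domination hypothesis. We consider only the coefficient $\sgn$, and we leave open whether Theorem \ref{thm4} extends to all coefficients of finite variation.

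Several ideas below come from earlier work. The use of the half sum and half difference of two solutions is from \cite{P}, as are the summation of a cost over the excursions of the difference and the idea of speeding up the difference near zero to get a counterexample. Detecting a loss of information by resampling part of the noise is an idea of Tsirelson, which Warren \cite{W} worked out for the unperturbed equation. The integral in \eqref{eqDini} has the form of the Dvoretzky--Erd\H os test \cite{DE}, and Lemma \ref{lemM} is a variant of the Marcinkiewicz integral argument \cite[Chapter I]{S}.

Finally, Prokaj asked whether $H$ is meager in $C[0,\infty)$. The opposite is true.

\begin{corollary}\label{cor6}
The set $H$ contains a dense $G_\delta$ subset of $C[0,\infty)$.
\end{corollary}

\section{Proofs}

We begin by deriving the corollaries of Theorem \ref{thm1}. Let $I^0_w(t)$ denote the integral \eqref{eqI} without the term $\sqrt{\mu_t(h)}$.

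\begin{proof}[Proof of Corollary \ref{cor2}]
Take $K$ larger than the H\"older constant of $w$ on $[0,T+1]$. For $t\le T$ we have $\mu_t(1)=0$, and the integral in \eqref{eqDini} lies between $I^0_w(t)$ and $KI^0_w(t)$. The first claim follows.

The series satisfies $|w_{t+h}-w_t|\le\sum_k|a_k|2^{-k/2}\min(2^kh,1)$. So it is H\"older continuous of order $1/2$, and the integral in \eqref{eqDini} is at most $4\sum|a_k|$. Conversely, let $J\subset[t+2^{-k},t+3\cdot2^{-k}]$ be a dyadic interval of length $2^{-k}$. On $J$ the function $\cos(2\pi2^ks)$ is orthogonal to affine functions and to functions of period $2^{-k-1}$, hence to all terms of the series except the $k$th. Therefore
\[
|a_k|2^{-3k/2}=\pi^2\Bigl|\int_J(w_s-w_t)\cos(2\pi2^ks)\,ds\Bigr|\le\pi^2\int_J|w_s-w_t|\,ds .
\]
Summing over $k$, we see that the integral diverges for every $t$ if $\sum|a_k|=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
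For $\gamma>1/2$ the paths are locally H\"older continuous of some order above $1/2$, and Corollary \ref{cor2} applies. Let $\gamma\le1/2$, fix $t$, and let $\xi_j$ be the contribution of $h\in(2^{-j-1},2^{-j}]$ to $I^0_w(t)$. By self-similarity, $\xi_j$ is stochastically at least $\xi_0$, which is almost surely positive. Thus $\P(\xi_j\to0)\le\P(\xi_0\le\eps)$ for all $\eps>0$, and $I^0_w(t)=\infty$ almost surely. Now use Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor6}]
By Fatou's lemma, applied twice, the sets
\[
\bigl\{w:\Leb\{t\le n:I^0_w(t)>n\}>n-1/n\bigr\},\qquad n\ge1,
\]
are open. Their intersection consists of those $w$ with $I^0_w=\infty$ almost everywhere, so it is contained in $H$. It is dense, since it contains every sum of a polynomial and a series as in Corollary \ref{cor2} with $a_k\equiv\eps>0$.
\end{proof}

For two processes $X,X'$ with $X_0=X'_0$ we always write
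\[
U=\frac{X-X'}2,\qquad V=\frac{X+X'}2,\qquad R=|U| .
\]
The process $U$ will be a continuous local martingale, and $L$ denotes its local time at zero, so that $R-L$ is a local martingale. We put $r_k=4^{-k}$ for $k\ge1$. The following form of L\'evy's downcrossing theorem is used twice.

\begin{lemma}\label{lemcount}
Let $n_k(t)$ be the number of excursions of $R$ that reach $r_k$ before time $t$. Let $n_k^*(t)$ count those among them which, after first reaching $r_k$, leave $(0,2r_k)$ before time $t$, while $\q U$ grows by at least $2r_k^2$ between these two moments. There is a constant $p^*>0$ such that almost surely, for all $t$,
\[
r_kn_k(t)\to L_t,\qquad r_kn_k^*(t)\to p^*L_t .
\]
\end{lemma}

\begin{proof}
By a time change we may assume that $U$ is a Brownian motion. By excursion theory \cite[Chapter XII]{RY}, the two counts up to local time $l$ are Poisson variables with means $l/r_k$ and $p^*l/r_k$. Here $p^*$ is the probability that a Brownian motion started at $1$ stays in $(0,2)$ until time $2$. Apply Chebyshev's inequality and the Borel--Cantelli lemma for rational $l$, and then monotonicity.
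\end{proof}

\subsection{Outline of the proof of Theorem \ref{thm1}}

Put $c=-w$, and let $X,X'$ solve \eqref{eqw} with the same $B$. Both are Brownian motions, so for each $t>0$ they differ from $c_t$ almost surely. Since $(X-c)(X'-c)=(V-c)^2-R^2$, we get
\begin{equation}\label{eqbr}
d\q U_t=\I{|V_t-c_t|<R_t}\,dt,\qquad d\q V_t=\I{|V_t-c_t|>R_t}\,dt,\qquad\q{U,V}=0 .
\end{equation}
In words, only $U$ moves while the curve $c$ runs between the two solutions, and only $V$ moves otherwise. The solutions separate at the rate $\ell(t)=\frac d{dt}\E L_t$.

For sufficiency we fix a time $s$ and compare the conditional densities of $X_s$ and $X'_s$ at the point $c_s$. Their difference is a martingale, bounded in $L^1$, which vanishes whenever $U$ does. An excursion of $U$ starting at time $t$ contributes to this $L^1$ norm in proportion to $|V-c_s|(s-t)^{-3/2}$, as long as $|V-c_s|=O(\sqrt{s-t})$. At the start of the excursion $V=c_t$, which produces the first term of \eqref{eqI}. If the curve leaves the gap between the solutions for a total time $m$, then $V$ moves by about $\sqrt m$, which produces the second. Curves that hardly ever stay within distance $O(\sqrt{s-t})$ of $c_t$ escape this argument. For them we use the geometric mean of the two densities instead.

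For necessity we suppose that $X$ is a function of $B$, and resample $B$ on $(t-r^2,t]$, where $I_w(t)<\infty$. With probability of order $r^2$ the old and the new solution leave the level $c_t$ in opposite directions and end up far apart. There are about $r^{-2}$ such intervals, and a second moment bound shows that these events do not cluster. This is incompatible with approximating the solution by continuous functions of $B$.

\subsection{Details of the proof of Theorem \ref{thm1}: sufficiency}

Since $I_w$ is nonincreasing in $K$, we may take $K=1$. We keep the notation of the outline and put
\[
\ell_r(t)=\frac1{2r}\P\bigl(r<R_t\le2r,\ |V_t-c_t|<R_t\bigr).
\]
On this event $|X_t-c_t|<4r$, so $\ell_r(t)\le2t^{-1/2}$.

\begin{lemma}\label{lemell}
There is a Borel function $\ell\ge0$ such that $\int_A\ell_r\to\int_A\ell$ as $r\to0$ for every bounded Borel set $A$, and
\begin{equation}\label{eqell}
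\E\int_0^\infty\varphi(t,V_t)\,dL_t=\int_0^\infty\varphi(t,c_t)\ell(t)\,dt\qquad\text{for all Borel }\varphi\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $A^r_t=\frac1{2r}\int_0^t\I{r<R_s\le2r}\,d\q U_s$. By the occupation time formula, $A^r_t\to L_t$ almost surely. By Tanaka's formula, the local times of $U$ at time $t$ have $L^2$ norm at most $2\sqrt t$, hence so has $A^r_t$. Thus $\int_0^t\ell_r=\E A^r_t\to\E L_t$. Together with $\ell_r\le2t^{-1/2}$, this gives the first claim.

It suffices to check \eqref{eqell} for continuous $\varphi$ with compact support. Then its left side is the limit of $\E\int\varphi(t,V_t)\,dA^r_t$. As $|V_t-c_t|<2r$ holds $dA^r$-almost everywhere, this expectation is $\int\varphi(t,c_t)\ell_r(t)\,dt+o(1)$, which tends to the right side.
\end{proof}

Let $p_h(x)=(2\pi h)^{-1/2}e^{-x^2/2h}$. For fixed $s>0$ and $y=c_s$, the processes $Z_t=p_{s-t}(X_t-y)$ and $Z'_t=p_{s-t}(X'_t-y)$ are positive martingales on $[0,s)$, starting from $p_s(y)\le s^{-1/2}$. We use
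\begin{equation}\label{eqFD}
F_t=\sqrt{Z_tZ'_t}=p_{s-t}(V_t-y)\,e^{-U_t^2/2(s-t)},\qquad
D_t=Z'_t-Z_t=2F_t\sinh\frac{U_t(V_t-y)}{s-t}.
\end{equation}
We also write
\[
m(t,h,v)=\Leb\{u\in(t,t+h/2):|c_u-v|>\sqrt h/4\}.
\]

\begin{lemma}\label{lemkey}
For each $\kappa\ge1$ there is a constant $C_\kappa$ such that, for all $s>0$,
\[
\int_0^s\I{|c_s-c_t|<\kappa\sqrt{s-t}}\,\frac{|c_s-c_t|+\sqrt{m(t,s-t,c_t)}}{(s-t)^{3/2}}\,\ell(t)\,dt\le\frac{C_\kappa}{\sqrt s}.
\]
\end{lemma}

\begin{proof}
The value of $C_\kappa$ may change from line to line. Fix $\eps\in(0,s)$, put $s'=s-\eps/2$, and define
\[
\Psi(t,v)=\I{t<s-\eps,\ |v-y|<\kappa\sqrt{s-t}}\,\frac{|v-y|+\sqrt{m(t,s-t,v)}}{(s-t)^{3/2}} .
\]
By Fatou's lemma, $\Psi$ is lower semicontinuous. For $r\le\sqrt\eps/16$, let $\tau_1<\zeta_1<\tau_2<\cdots$ be the successive hitting times of $r$ and $0$ by $R$. We claim that on $\{\tau_i<s-\eps\}$
\begin{equation}\label{eqclaim}
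r\,\Psi(\tau_i,V_{\tau_i})\le C_\kappa\,\E\bigl(|D_{s'}|\I{\zeta_i>s'}\bigm|\F_{\tau_i}\bigr).
\end{equation}

Work conditionally on $\F_{\tau_i}$, and write $t=\tau_i$, $v=V_t$, $h=s-t$ and $m=m(t,h,v)$. We may assume $|v-y|<\kappa\sqrt h$. Put $a=\sqrt h/8$ and $d=\sqrt m/8$, so that $d\le a$ and $r\le a/2$. Let
\[
\sigma=\inf\bigl\{u\ge t:R_u\in\{0,a\}\text{ or }|V_u-v|\ge d\bigr\}\wedge(t+h/2).
\]
On $[t,\sigma]$ the process
\[
\rho_u=\frac a\pi\sin\Bigl(\frac{\pi R_u}a\Bigr)\exp\Bigl\{\frac{\pi^2}{2a^2}\bigl(\q U_u-\q U_t\bigr)\Bigr\}
\]
is a martingale orthogonal to $V$, with $0\le\rho\le e^{16\pi^2}R$ and $\rho_t\ge2r/\pi$. Let $\tilde\P$ have density $\rho_\sigma/\rho_t$ with respect to the conditional law. Under $\tilde\P$ the process $V$ is still a martingale on $[t,\sigma]$, and $R_\sigma\notin\{0,a\}$ almost surely. In particular,
\[
\tilde\E V_\sigma=v,\qquad\tilde\E\bigl(\q V_\sigma-\q V_t\bigr)\le d^2 .
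\]
If $u\in[t,\sigma]$ and $|c_u-v|>\sqrt h/4=2a$, then $|V_u-c_u|>a\ge R_u$. So by \eqref{eqbr}, $\q V_\sigma-\q V_t\ge m=64d^2$ on the event $\{\sigma=t+h/2\}$. If $d>0$, this event has $\tilde\P$-probability at most $1/64$. In any case $\tilde\E|V_\sigma-v|\ge d/2$. Hence $\tilde\E|V_\sigma-y|$ is at least $d/2-|v-y|$, and by Jensen's inequality it is also at least $|v-y|$. It follows that
\begin{equation}\label{eqmove}
\tilde\E|V_\sigma-y|\ge\bigl(|v-y|+\sqrt m\bigr)/48 .
\end{equation}
We have $s-\sigma\in[h/2,h]$, $R_\sigma\le\sqrt h$ and $|V_\sigma-y|\le(\kappa+1)\sqrt h$. Thus \eqref{eqFD} gives
\[
h^{-3/2}\rho_\sigma|V_\sigma-y|\le C_\kappa|D_\sigma| .
\]
Finally, $\sigma\le\zeta_i\wedge s'$ and $D$ vanishes at the zeros of $U$, so $|D_\sigma|\le\E(|D_{s'}|\I{\zeta_i>s'}\mid\F_\sigma)$. With \eqref{eqmove}, these two inequalities prove \eqref{eqclaim}.

The events $\{\tau_i<s-\eps,\ \zeta_i>s'\}$ are disjoint and $\E|D_{s'}|\le2s^{-1/2}$. Therefore
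\[
\E\Bigl(r\sum_i\Psi(\tau_i,V_{\tau_i})\Bigr)\le C_\kappa s^{-1/2}.
\]
By Lemma \ref{lemcount}, the measures $r\sum_i\delta_{\tau_i}$ converge vaguely to $dL$ along $r=r_k$. Lower semicontinuity and Fatou's lemma give $\E\int\Psi(t,V_t)\,dL_t\le C_\kappa s^{-1/2}$. Apply \eqref{eqell} and let $\eps\to0$.
\end{proof}

The next lemma disposes of very rough curves.

\begin{lemma}\label{lemrough}
Put $f_r(t)=r^{-2}\Leb\{u\in(0,r^2):|c_{t+u}-c_t|\le6r\}$. Then $\ell=0$ almost everywhere on the set $\{t:f_{r_k}(t)\to0\}$.
\end{lemma}

\begin{proof}
Throughout the proof $r$ runs through the sequence $(r_k)$. Fix $s>0$ and $y=c_s$. By It\^o's formula and \eqref{eqbr},
\[
F_t+\int_0^tF_u\,\frac{U_u^2\,d\q V_u+(V_u-y)^2\,d\q U_u}{2(s-u)^2},\qquad t<s,
\]
is a nonnegative local martingale. Hence
\begin{equation}\label{eqHell}
\int_0^s\E\Bigl(\frac{F_tR_t^2}{(s-t)^2}\,\I{|V_t-c_t|>R_t}\Bigr)dt<\infty .
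\end{equation}
Fix $\delta\in(0,1)$, and for $r^2<s/2$ put
\[
b_r(s)=r^{-2}\Leb\{u\in(0,r^2):|c_{s-u}-c_s|\le6r\}.
\]
Suppose that $b_r(s)\le\delta/4$. Then the set of $t\in(s-\delta r^2,s-\delta r^2/2)$ with $|c_t-y|>6r$ has measure at least $\delta r^2/4$. For these $t$, on the event
\[
\Gamma_t=\{r/2\le R_t\le3r,\ |V_t-y|\le3r\},
\]
the variable under the expectation in \eqref{eqHell} is at least $r^{-3}/C_\delta$, with $C_\delta$ depending only on $\delta$. The part of the integral \eqref{eqHell} over $(s-r^2,s)$ tends to zero with $r$. So we can choose one of these $t$ with $\P(\Gamma_t)=o(r)$.

On the event defining $\ell_r(s)$, both $X_s$ and $X'_s$ are within $4r$ of $y$. If moreover $|X_s-X_t|\le r/2$ and $|X'_s-X'_t|\le r/2$, then $\Gamma_t$ occurs. Using the independence of $X_t$ and $X_s-X_t$ and Chebyshev's inequality, we get
\[
2r\ell_r(s)\le\P(\Gamma_t)+2\P\bigl(|X_s-y|<4r,\ |X_s-X_t|>r/2\bigr)\le o(r)+2\cdot\frac{8r}{\sqrt{\pi s}}\cdot4\delta .
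\]
Thus, for every $s>0$,
\begin{equation}\label{eqlimsup}
\limsup_{r\to0}\ \ell_r(s)\I{b_r(s)\le\delta/4}\le20\,\delta s^{-1/2}.
\end{equation}

Now let $A\subset(0,\infty)$ be a compact set on which $f_r\to0$. By Fubini's theorem,
\[
\int_Ab_r(s)\,ds\le\int_Af_r(t)\,dt+r^{-2}\int_0^{r^2}\Leb\{s\in A:s-u\notin A\}\,du\to0 .
\]
The functions $\ell_r$ are uniformly bounded on $A$. So Lemma \ref{lemell}, \eqref{eqlimsup} and Fatou's lemma give $\int_A\ell\le20\,\delta\int_As^{-1/2}\,ds$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm1}]
We show that $I_w(t)<\infty$ for almost every $t$ with $\ell(t)>0$. If $I_w=\infty$ almost everywhere, it follows that $\E R_t=\E L_t=\int_0^t\ell=0$, that is, $X=X'$.

Write $\Delta_h=c_{t+h}-c_t$. Integrate the inequality of Lemma \ref{lemkey} in $s$ over bounded intervals. For almost every $t$ with $\ell(t)>0$ we obtain
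\begin{equation}\label{eqfin}
\int_0^1\I{|\Delta_h|<\kappa\sqrt h}\Bigl(|\Delta_h|+\sqrt{m(t,h,c_t)}\Bigr)\frac{dh}{h^{3/2}}<\infty\qquad\text{for all }\kappa\ge1,
\end{equation}
and by Lemma \ref{lemrough} also $f_{r_k}(t)\not\to0$. Fix such a $t$, and put
\[
S=\{h>0:|\Delta_h|>\sqrt h\},\qquad J_j=(2^{-j-1},2^{-j}],\qquad\nu_j=\Leb(S\cap J_j)/|J_j| .
\]

First we show that $\nu_j\not\to1$. Otherwise $\Leb((0,h)\setminus S)=o(h)$. By \eqref{eqfin}, the set $\{u:\sqrt u<|\Delta_u|<\kappa\sqrt u\}$ has finite $du/u$-measure near $0$. Hence $\Leb\{u<h:|\Delta_u|<\kappa\sqrt u\}=o(h)$. But $|\Delta_u|\le6r$ implies that either $|\Delta_u|<\kappa\sqrt u$ or $u\le36r^2/\kappa^2$. Thus $\limsup_{r\to0}f_r(t)\le36/\kappa^2$ for all $\kappa$, a contradiction.

If $h\in J_{j-2}\cup J_{j-3}$ and $u\in S\cap J_j$, then $u<h/2$ and $|\Delta_u|>\sqrt h/4$. So $m(t,h,c_t)\ge\nu_j|J_j|$ for these $h$. Restricting \eqref{eqfin} with $\kappa=2$ to $h\notin S$, we get
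\begin{equation}\label{eqnu}
\sum_{j\ge3}(2-\nu_{j-2}-\nu_{j-3})\sqrt{\nu_j}<\infty .
\end{equation}
Choose $\eta\in(0,1/2]$ such that $\nu_j\le1-\eta$ infinitely often. The terms of \eqref{eqnu} are eventually below $\eta/2$. Hence, for large $j$, the inequality $\nu_j\le1-\eta$ implies $\nu_{j+2},\nu_{j+3}\le1/4\le1-\eta$. By induction, $\nu_j\le1/4$ for all large $j$, and then \eqref{eqnu} gives $\sum\sqrt{\nu_j}<\infty$.

Since $\mu_t(2^{-i})=\sum_{j\ge i}\nu_j|J_j|$, we have
\[
\int_0^1\frac{\sqrt{\mu_t(h)}}{h^{3/2}}\,dh\le\sum_{i\ge0}\sum_{j\ge i}2^{(i-j)/2}\sqrt{\nu_j}<\infty .
\]
The contribution of $h\in S$ to $I^0_w(t)$ is at most $\sum\nu_j$, and that of $h\notin S$ is finite by \eqref{eqfin}. So $I_w(t)<\infty$.
\end{proof}

\subsection{Details of the proof of Theorem \ref{thm1}: necessity}

Now $K\ge1$ is arbitrary, and constants may depend on it. For $t\ge0$ and a dyadic interval $J=[a,b)$, put
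\[
h_J=a-t,\qquad m_J(t)=\Leb\{s\in J:|c_s-c_t|>5K|J|^{1/2}\}.
\]
Let $\D_\delta(t)$ be the family of dyadic intervals with $|J|\le h_J<\delta$, and define
\[
\Sigma_\delta(t)=\sum_{J\in\D_\delta(t)}|J|\,h_J^{-3/2}\sqrt{m_J(t)} .
\]

\begin{lemma}\label{lemM}
$\Sigma_1(t)<\infty$ for almost every $t$ with $I_w(t)<\infty$.
\end{lemma}

\begin{proof}
It is enough to prove that $\int_E\Sigma_1<\infty$ for each compact set $E$ on which $I_w$ is bounded. For a dyadic interval $J$, write $\rho=|J|^{1/2}$ and
\[
\alpha_J^2=\inf_{y\in\real}\frac{\Leb\{s\in J:|c_s-y|>2K\rho\}}{|J|},\qquad
\theta_J(t)=\Leb\{s\in J:|c_s-c_t|>\rho\}.
\]
Then
\begin{equation}\label{eqsplit}
\sqrt{m_J(t)}\le2\rho\,\alpha_J+2\theta_J(t)/\rho .
\end{equation}
Indeed, this is clear if $\alpha_J\ge1/2$ or $\theta_J(t)\ge|J|/2$. Otherwise, for each $y$ that nearly attains the infimum, some $s\in J$ satisfies both $|c_s-y|\le2K\rho$ and $|c_s-c_t|\le\rho$. Then $|y-c_t|\le3K\rho$, and so $m_J(t)\le|J|\alpha_J^2$.

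If $t+h\in J\in\D_1(t)$, then $h_J\ge h/2$ and $\rho\le\sqrt h$. Summing a geometric series in $\rho$, we get
\[
\sum_{J\in\D_1(t)}\rho\,h_J^{-3/2}\theta_J(t)\le C\int_0^2\bigl(|c_{t+h}-c_t|\wedge\sqrt h\bigr)\frac{dh}{h^{3/2}},
\]
which is bounded on $E$. By \eqref{eqsplit}, it remains to bound
\begin{equation}\label{eqalpha}
\sum_J\alpha_J|J|^{3/2}\int_E\I{J\in\D_1(t)}\,h_J^{-3/2}\,dt .
\end{equation}
For $s\ge\min E$, let $s^*=\max(E\cap[0,s])$ and $d(s)=s-s^*$. Let $J^-$ be the left neighbor of $J$ of the same length. If $J$ contributes to \eqref{eqalpha}, then $J^-\subset[\min E,\max E+1]$. For $s\in J^-$, every $t\in E$ with $J\in\D_1(t)$ satisfies $t\le s^*$. So $h_J\ge|J|\vee d(s)$, and the integral in \eqref{eqalpha} is at most $2(|J|\vee d(s))^{-1/2}$. Averaging over $s\in J^-$, we bound \eqref{eqalpha} by
\[
2\int_{\min E}^{\max E+1}\sum_{J:\,s\in J^-,\ |J|\le1}\alpha_J\Bigl(\frac{|J|}{|J|\vee d(s)}\Bigr)^{1/2}ds .
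\]
The inner sum has one term for each dyadic length. The terms with $|J|<d(s)$ add up to at most $4$. If $|J|\ge d(s)$, then $J\subset(s^*,s^*+3|J|)$, and the choice $y=c_{s^*}$ shows that $\alpha_J^2\le\mu_{s^*}(3|J|)/|J|$. These terms add up to at most $C(1+I_w(s^*))$, which is bounded because $s^*\in E$.
\end{proof}

For a Brownian motion started at $x>0$ and killed at zero, the transition density and the survival probability satisfy
\begin{equation}\label{eqkilled}
q_h(x,z)=p_h(z-x)-p_h(z+x)\le\frac{x\,(z\wedge\sqrt h)}{h^{3/2}},\qquad\int_0^\infty q_h(x,z)\,dz\le\frac x{\sqrt h}.
\end{equation}

\begin{lemma}\label{lemBM}
Let $(W_s)_{s\ge t}$ be a Brownian motion with $W_t=x>0$, and let $T_0$ be its hitting time of zero. With a constant $C$ depending only on $K$,
\[
\E\biggl[\Bigl(\int_t^{T_0\wedge(t+\delta)}\I{W_s<3|c_s-c_t|}\,ds\Bigr)^{1/2}\biggr]\le Cx\,\Sigma_\delta(t).
\]
\end{lemma}

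\begin{proof}
For $J\in\D_\delta(t)$, let $A_J$ be the event that $T_0>\inf J$ and that either $h_J<3|J|$ or $\inf_JW\le22K|J|^{1/2}$. Take $s\in(t,T_0\wedge(t+\delta))$ with $W_s<3|c_s-c_t|$. Let $J$ be the largest dyadic interval containing $s$ such that $|J|\le h_J$ and $5K|J|^{1/2}<|c_s-c_t|$. The parent of $J$ violates one of these two conditions. So either $h_J<3|J|$ or $W_s<15K(2|J|)^{1/2}$, and $A_J$ occurs.

Hence the integral is at most $\sum_J\mathbf 1_{A_J}m_J(t)$, and its square root is at most $\sum_J\mathbf 1_{A_J}\sqrt{m_J(t)}$. It remains to check that $\P(A_J)\le Cx|J|h_J^{-3/2}$. For $h_J<3|J|$ this follows from the second bound in \eqref{eqkilled}. Otherwise the first bound gives, with $\beta$ a standard Brownian motion,
\[
\P(A_J)\le\frac x{h_J^{3/2}}\int_0^\infty z\,\P\Bigl(\sup_{u\le|J|}\beta_u\ge z-22K|J|^{1/2}\Bigr)dz=\frac{Cx|J|}{h_J^{3/2}}.\qedhere
\]
\end{proof}

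\begin{proof}[Proof of necessity in Theorem \ref{thm1}]
Suppose that $\{I_w<\infty\}$ has positive measure and that pathwise uniqueness holds. By the Yamada--Watanabe theorem \cite[Chapter IX]{RY}, there is a measurable nonanticipating map $\Phi$ such that $\Phi(B)$ solves \eqref{eqw} for every Brownian motion $B$.

Let $\eps_0>0$ be a small constant, depending only on $K$, to be fixed in Step 2. By Lemma \ref{lemM}, $\Sigma_\delta(t)\to0$ as $\delta\to0$ for almost every $t$ with $I_w(t)<\infty$. So we can choose $\delta\in(0,1)$, $T>\delta$ and a compact set $E\subset[T-\delta,T-\delta/2]$ of positive measure on which $c$ and $I_w$ are bounded and $\Sigma_\delta\le\eps_0$. Below, $r$ is small, and the constants $C,C_1$ depend neither on $r$ nor on $t\in E$.

Let $B,\tilde B$ be independent Brownian motions, and $X=\Phi(B)$. For $t\in E$ define the sets of paths
\[
G_t^\pm=\bigl\{\omega:\ \pm(\omega_t-c_t)<3r,\ \ \pm(\omega_s-c_t)>0\text{ for all }s\in[t,T]\bigr\},
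\]
and put $\Xi^\pm=r^{-2}\int_E\I{X\in G^\pm_t}\,dt$.

\emph{Step 1: $\E[(\Xi^\pm)^2]\le C$.} By symmetry we consider only $\Xi^+$. Let $t<t+h$ be points of $E$, and write $\Delta_h=c_{t+h}-c_t$. The event $0<X_t-c_t<3r$ has probability at most $Cr$. Given this, by \eqref{eqkilled}, the probability that $X$ stays above $c_t$ on $[t,t+h]$ and ends in $(c_{t+h},c_{t+h}+3r)$ is at most
\[
\Pi(t,h)=\min\Bigl\{1,\ 9r^2\bigl(|\Delta_h|\wedge\sqrt h+3r\bigr)h^{-3/2}\Bigr\}.
\]
The conditional probability of then staying above $c_{t+h}$ until $T$ is at most $Cr$. Splitting the $h$-integral at $r^2$, we obtain
\[
\E[(\Xi^+)^2]\le Cr^{-2}\int_E\int_0^1\Pi(t,h)\,dh\,dt\le C\int_E(1+I_w(t))\,dt .
\]

\emph{Step 2: resampling.} Fix $t\in E$. Let $B'$ be the Brownian motion that has the increments of $\tilde B$ on $(t-r^2,t]$ and those of $B$ elsewhere, and let $X'=\Phi(B')$. We claim that
\begin{equation}\label{eqlower}
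\E\bigl(|X_T-X'_T|\,\I{X\in G^+_t,\ X'\in G^-_t}\bigr)\ge r^2/C_1 .
\end{equation}
Both $X$ and $X'$ are Brownian motions in the filtration $(\F_s)$ of $(B,\tilde B)$. They coincide up to time $t-r^2$, they are orthogonal on $[t-r^2,t]$, and \eqref{eqbr} holds after time $t$. So $U_t$ and $V_t$ are independent centered Gaussian variables with variances $r^2/2$ and $t-r^2/2$. Consequently the event
\[
\Gamma=\{r<U_t<2r,\ |V_t-c_t|<r/8\}
\]
has probability at least $r/C_1$ for a suitable $C_1$.

On $\Gamma$, let $\tau=\inf\{s\ge t:|V_s-c_t|\ge U_s/2\}$ and $W=X-c_t$. For $s\in[t,\tau)$ we have $0<W_s<3U_s/2$ and $X'_s<c_t$. If also $|V_s-c_s|>U_s$, then $|c_s-c_t|>U_s/2>W_s/3$. By \eqref{eqbr}, the increment $\q V_{\tau\wedge T}-\q V_t$ is therefore at most the integral in Lemma \ref{lemBM}, with $x<3r$. By Davis's inequality and that lemma, we can fix $\eps_0$ so that
\[
\E\bigl(|V_{\tau\wedge T}-V_t|\bigm|\F_t\bigr)\le r/8\qquad\text{on }\Gamma .
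\]
Since $U$ is a martingale and $U_\tau=2|V_\tau-c_t|$ when $\tau$ is finite, on $\Gamma$ we have
\[
\E\bigl(U_T\I{\tau>T}\bigm|\F_t\bigr)\ge U_t-2\E\bigl(|V_{\tau\wedge T}-c_t|\bigm|\F_t\bigr)\ge r/2 .
\]
On $\Gamma\cap\{\tau>T\}$ we have $X\in G^+_t$, $X'\in G^-_t$ and $|X_T-X'_T|=2U_T$. This proves \eqref{eqlower}.

\emph{Step 3: the contradiction.} Given $\eps>0$, choose a function $g$ on $C[0,T]$, Lipschitz for the supremum norm $\|\cdot\|$, such that $Y=|X_T-g(B)|$ has $L^2$ norm at most $\eps$. As $(X',B')$ has the same law as $(X,B)$, \eqref{eqlower} gives
\[
r^2/C_1\le\E\bigl(Y\I{X\in G^+_t}\bigr)+\E\bigl(Y\I{X\in G^-_t}\bigr)+\operatorname{Lip}(g)\,\E\bigl(\|B-B'\|\I{X\in G^+_t}\bigr).
\]
The variable $\|B-B'\|$ is $\F_t$-measurable with $L^2$ norm at most $Cr$, and $\P(X\in G_t^+\mid\F_t)\le Cr\I{|X_t-c_t|<3r}$. By the Cauchy--Schwarz inequality, the last expectation is at most $Cr^{5/2}$. Divide by $r^2$, integrate over $t\in E$ and use Step 1:
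\[
\Leb(E)/C_1\le\E\bigl(Y(\Xi^++\Xi^-)\bigr)+C\operatorname{Lip}(g)\,r^{1/2}\le C\eps+C\operatorname{Lip}(g)\,r^{1/2}.
\]
Letting $r\to0$ and then $\eps\to0$ gives $\Leb(E)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

Let $X,X'$ solve \eqref{eqMN} with $X_0=X'_0$, and let $A$ be the finite variation part of $N$. Then $U$ and $V-A$ are local martingales, and
\[
\q{U,V}=0,\qquad d\q U=\I{\sgn X\ne\sgn X'}\,d\q M,\qquad d\q V\ge d\q N .
\]
If $U_t=0$ and $V_t\ne0$, then $X$ and $X'$ have the same sign near $t$, and $U$ is constant there. Hence $V=0$ at the end of every excursion of $U$.

Fix an integer $b$, and put
\[
T=b\wedge\inf\Bigl\{t:|U_t|+|V_t|+\q U_t+\q V_t+\int_0^t|dA|\ge b\Bigr\}.
\]
It suffices to show that $L_T=0$ almost surely, since then $\E|U_{t\wedge T}|=0$ for all $t$. Define
\[
x_k(t)=\min\{x\in\{1,2,\dots\}:\Lambda_t(x)\le r_k^2\}.
\]
This is a finite, adapted, nondecreasing process. Since $x_k(T)\le x$ as soon as $\Lambda_b(x)\le16^{-k}$, condition \eqref{eqlog} gives
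\begin{equation}\label{eqdiv}
\sum_k\frac1{x_k(T)}=\sum_{x\ge1}\frac{\#\{k:x_k(T)\le x\}}{x(x+1)}\ge\sum_{x\ge1}\frac{\log_{16}(1/\Lambda_b(x))-1}{x(x+1)}=\infty .
\end{equation}
We show that this sum is finite almost surely on $\{L_T>0\}$.

A \emph{passage of level $k$} begins at a time $\tau<T$ at which an excursion of $R$ first reaches $r_k$. Enumerated in order, these are stopping times, and in the expectations below we restrict to $\{\tau<T\}$. Let $\eta$ and $\zeta$ be the exit times of $R$ after $\tau$ from $(0,2r_k)$ and $(0,4r_k)$. The intervals $[\tau,\zeta)$ belonging to all passages of all levels are disjoint, because on such an interval the running maximum of the current excursion lies in $[r_k,r_{k-1})$. Put
\[
d=r_k/x_k(\tau),\qquad\sigma=\inf\{t\ge\tau:|V_t|\ge d\}\wedge\eta\wedge T .
\]

On $[\tau,\zeta\wedge T]$ consider $Y=V(1-R/(4r_k))$. By orthogonality, $Y$ is the sum of a martingale and a process whose variation is dominated by $|dA|$. If $\zeta\le T$, then $Y_\zeta=0$, since either $R_\zeta=4r_k$ or $V_\zeta=0$. Moreover $|V_\sigma|\le2|Y_\sigma|$. Therefore
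\begin{equation}\label{eqV1}
\E|V_\sigma|\le2\,\E\Bigl(|V_T|\I{T<\zeta}+\int_\tau^{\zeta\wedge T}|dA|\Bigr).
\end{equation}
Either $\sigma=\tau$, or $|V|\le d$ on $[\tau,\sigma]$. So It\^o's formula for $V^2/d$ gives
\begin{equation}\label{eqV2}
\E\,\frac{\q V_\sigma-\q V_\tau}d\le\E\Bigl(|V_\sigma|+2\int_\tau^\sigma|dA|\Bigr).
\end{equation}
Call the passage \emph{long} if $\eta<T$ and $\q V_\eta-\q V_\tau\ge d^2$. For a long passage either $|V_\sigma|\ge d$ or $\sigma=\eta$, so that $d\le|V_\sigma|+(\q V_\sigma-\q V_\tau)/d$. Summing \eqref{eqV1} and \eqref{eqV2} over all passages and using disjointness, we obtain
\begin{equation}\label{eqlong}
\E\sum_{\text{long passages}}d\le10\,b .
\end{equation}

Consider a passage counted by $n_k^*(T)$ in Lemma \ref{lemcount}, and suppose that $x_k(\eta)=x_k(\tau)=x$. Then
\[
x^2\bigl(\q V_\eta-\q V_\tau\bigr)\ge\int_\tau^\eta\I{Q_s\le x^2}\,d\q M_s\ge\q U_\eta-\q U_\tau-\Lambda_\eta(x)\ge r_k^2,
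\]
so the passage is long. The integer valued nondecreasing process $x_k$ changes during at most $x_k(T)$ of these passages. Thus there are at least $n_k^*(T)-x_k(T)$ long passages of level $k$, each with $d\ge r_k/x_k(T)$. Since $\sum r_k<\infty$, \eqref{eqlong} yields
\[
\sum_k\frac{r_kn_k^*(T)}{x_k(T)}<\infty\qquad\text{almost surely.}
\]
As $r_kn_k^*(T)\to p^*L_T$, this and \eqref{eqdiv} force $L_T=0$. \qed

\section{Examples, showing that the conditions are sharp}\label{secex}

We now prove that \eqref{eqlog} cannot be weakened.

\begin{theorem}\label{thmex}
Let $\psi\colon[1,\infty)\to(0,1]$ be nonincreasing, with $\int_1^\infty x^{-2}\log\psi(x)\,dx>-\infty$. There are continuous martingales $M,N$ with $\q{M,N}=0$ and $d\q M=Q\,d\q N$, $0<Q<\infty$, such that
\[
\sup_{x\ge1}\frac{\Lambda_t(x)}{\psi(x)}<\infty\qquad\text{almost surely for all }t,
\]
and \eqref{eqMN} has two distinct solutions starting from zero.
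\end{theorem}

The choice $\psi(x)=\exp\{-x/\log^2(e^2+x)\}$ gives an example in which $\int_0^t\exp(Q_s^\gamma)\,d\q N_s$ is finite for all $t$ and all $\gamma\in(0,1/2)$.

We construct the two solutions first and read off $M$ and $N$ afterwards. For a Borel function $a\colon\real^2\to[0,1]$, call a continuous process $(X,X')$ starting from $(0,0)$ an \emph{$a$-pair} if $U,V$ are martingales with
\[
d\q U_t=a(X_t,X'_t)\,dt,\qquad d\q V_t=\bigl(1-a(X_t,X'_t)\bigr)dt,\qquad\q{U,V}=0 .
\]
Both coordinates of an $a$-pair are Brownian motions. The following compactness argument is standard.

\begin{lemma}\label{lempair}
Let $\Gamma$ be a finite union of lines parallel to the axes, and let $a$ be continuous off $\Gamma$. If $a_n\to a$ locally uniformly off $\Gamma$, then any sequence of $a_n$-pairs is tight, and every limit point is an $a$-pair. Moreover, an $a$-pair exists.
\end{lemma}

\begin{proof}
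Tightness is clear, as the coordinates are Brownian motions. By Skorokhod's representation theorem we may assume that a subsequence $(X^n,X'^n)$ converges almost surely. The limit has Brownian coordinates, so it spends zero time in $\Gamma$. Hence $\int_0^ta_n(X^n_s,X'^n_s)\,ds\to\int_0^ta(X_s,X'_s)\,ds$. All moments are uniformly bounded, so the martingale properties pass to the limit. For the last claim take $a_n=a\cdot\min\{1,n\dist(\cdot,\Gamma)\}$. These functions are continuous, and stochastic differential equations with bounded continuous coefficients have weak solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmex}]
For $r>0$ put
\[
\theta(r)=2\int_4^\infty\frac r{r+\psi(x)}\,\frac{dx}{x^2},\qquad g(r)=r\theta(r).
\]
Then $\theta$ is increasing, $\theta(r)/r$ is decreasing, and $0<\theta\le1/2$. Differentiating under the integral sign gives $0\le g'\le2\theta$ and $0\le g''\le2\theta(r)/r$. Furthermore,
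\begin{equation}\label{eqtheta}
\int_0^1\frac{\theta(r)}r\,dr=2\int_4^\infty\log\Bigl(1+\frac1{\psi(x)}\Bigr)\frac{dx}{x^2}<\infty,\qquad
\theta(\psi(x))\ge\frac1x\quad\text{for }x\ge4 .
\end{equation}
Let $a(x,x')=1-\theta(|x-x'|/2)^2$ if $xx'<0$, and $a(x,x')=0$ otherwise. We need an $a$-pair with $U\not\equiv0$. Let $a_\eps$ equal $1$ on the square $\{|x|\vee|x'|<2\eps\}$ and $a$ elsewhere, and take an $a_\eps$-pair.

Choose an even convex $C^2$ function $\varphi$ with $\varphi(z)=|z|$ for $|z|\ge1$, and put $f(r,v)=g(r)\varphi(v/g(r))$. With $z=v/g$ we have
\[
f_r=g'(\varphi-z\varphi'),\qquad f_{rr}=g''(\varphi-z\varphi')+\frac{(g')^2}g\,z^2\varphi'',\qquad f_{vv}=\frac{\varphi''}g .
\]
Since $0\le\varphi-z\varphi'\le1$, it follows that
\[
f\ge|v|,\quad f(r,0)\le r,\quad|f_v|\le1,\quad0\le f_r\le1,\quad f_{rr}\le C\frac{\theta(r)}r,\quad f_{vv}\le C\frac{\I{|v|<g(r)}}{g(r)} .
\]
We apply It\^o's formula to $f(R+\eps,V)$. Suppose that $|V|<g(R+\eps)$, so that $|V|<(R+\eps)/2$. Then either $R+|V|<2\eps$ and $d\q V=0$, or $|V|<R$ and $d\q V\le2\theta(R+\eps)^2\,d\q U$. Hence
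\[
\E|V_1|\le\eps+\E L_1+C\,\E\int_0^1\frac{\theta(R_t+\eps)}{R_t+\eps}\,d\q U_t .
\]
By Tanaka's formula, the expected local time of $U$ at any level, at time $1$, is at most $\E|U_1|$. Use the occupation time formula and \eqref{eqtheta} on $\{R\le1\}$, and the bound $\theta(r)/r\le1$ on $\{R>1\}$. We obtain, with $C$ independent of $\eps$,
\[
\sqrt{2/\pi}=\E|X_1|\le\E|U_1|+\E|V_1|\le\eps+C\bigl(\E|U_1|+\E U_1^2\bigr).
\]
By Lemma \ref{lempair} and uniform integrability, letting $\eps\to0$ along a subsequence produces an $a$-pair with $\P(U_1\ne0)>0$.

Take this pair and an independent Brownian motion $\beta$. Put $\chi=\I{XX'<0}$, and define $M,N$, starting from zero, by
\[
dM=\sgn(X)\Bigl(dU+(1-\chi)\frac{dV+d\beta}2\Bigr),\qquad dN=\chi\,dV+(1-\chi)\frac{dV-d\beta}2 .
\]
We have $dU=\chi\,dU$, and $\sgn(X')=(1-2\chi)\sgn(X)$ at almost every time. Therefore
\[
\sgn(X)\,dM+dN=dV+dU=dX,\qquad\sgn(X')\,dM+dN=dV-dU=dX' .
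\]
Also $\q{M,N}=0$, $d\q M\le dt$, and $d\q M=Q\,d\q N$, where $Q=\theta(R)^{-2}-1$ on $\{\chi=1\}$ and $Q=1$ on $\{\chi=0\}$.

If $x\ge4$ and $Q_s>x^2$, then $X_sX'_s<0$ and $\theta(R_s)<1/x$. By \eqref{eqtheta}, $|X_s|\le2R_s<2\psi(x)$. So $\Lambda_t(x)$ is at most $4\psi(x)$ times the maximal local time of the Brownian motion $X$ at time $t$. For $x<4$ we simply have $\Lambda_t(x)\le t\psi(x)/\psi(4)$.
\end{proof}

\begin{remark}\label{remspike}
Theorem \ref{thm1} would be false without the second term of \eqref{eqI}. Let $O_j$ be the set of $t$ for which the fractional part of $2^{2^j}t$ is less than $4^{-j}$. Put $w=\sum_{j\ge1}\mathbf 1_{O_j}$, with $w=0$ on the null set where the sum is infinite. This function has period $1$, and
\[
\int_0^1I^0_w(t)\,dt\le\sum_j\int_0^12\min\bigl\{4^{-j},2^{2^j}h\bigr\}\frac{dh}h\le C\sum_j2^{-j}<\infty .
\]
On the other hand, take $K=1$ and a point $t$ that lies in only finitely many $O_j$. For large $j$ and $2^{-2^j}\le h\le2^{-2^{j-1}}$ we have $\mu_t(h)\ge4^{-j}h/2$. Each of these ranges of $h$ contributes at least a fixed positive amount to $I_w(t)$. So $I_w=\infty$ almost everywhere, and the solution of \eqref{eqw} is pathwise unique although $I^0_w$ is finite almost everywhere.
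\end{remark}

\end{document}
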